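\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\PP{\mathbf{P}}
\def\cc{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\supp{\operatorname{supp}}

\title{The zeros of one-dimensional super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed positive time, super-Brownian motion on the line has a continuous density. We prove that this density is almost surely positive on the whole interior of its support. In particular it has no isolated zero, and the boundary of the zero set, studied by Mueller, Mytnik and Perkins and by Hughes and Perkins, equals the boundary of the support. We also determine the topology of the support, which is a Cantorval. Isolated zeros do occur at exceptional times.
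\end{abstract}

\section{Introduction}

The subject of this article is the set on which one-dimensional super-Brownian motion vanishes. Let $(X_t)_{t\geq 0}$ be a super-Brownian motion on $\R$, started under the probability measure $\PP_\mu$ from a nonzero finite measure $\mu$. For $t>0$ the measure $X_t$ has a continuous and compactly supported density \cite{KS,Rei}, which we denote by $y\mapsto X_t(y)$ and which solves
$$\partial_tX=\tfrac12\,\partial_y^2X+\sqrt{X}\,\dot W,$$
where $\dot W$ is a space-time white noise.

Write $S_t$ for the support of $X_t$, that is, the closure of $\{y:X_t(y)>0\}$. There are two natural notions of interface between the occupied and the empty regions. One is the topological boundary $\partial S_t$. The other is the boundary of the zero set,
$$BZ_t=\partial\{y:X_t(y)=0\}=\{y\in S_t:X_t(y)=0\}.$$
Clearly $\partial S_t\subset BZ_t$. The difference consists of the zeros lying in the interior of the support, the simplest example being an isolated zero. To our knowledge it has remained open whether the two sets are equal, and even whether $X_t$ can have an isolated zero. We answer both questions.

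Let $\mathbf{G}$ be the union of the middle-thirds Cantor set and of the intervals removed at the even steps of its construction. A set that can be mapped onto $\mathbf G$ by a homeomorphism of $\R$ is called a (symmetric) Cantorval, see \cite{GN,MO}.

\begin{theorem}\label{main}
Fix $t>0$. The following holds $\PP_\mu$-a.s.\ on $\{X_t\neq0\}$.
\begin{enumerate}
\item[\rm(i)] We have $X_t(y)>0$ for every $y$ in the interior of $S_t$. Equivalently, $BZ_t=\partial S_t$. In particular $X_t$ has no isolated zero.
\item[\rm(ii)] There is an increasing homeomorphism of $\R$ that maps $S_t$ onto $\mathbf G$, the set $\{y:X_t(y)>0\}$ onto the interior of $\mathbf G$, and $BZ_t$ onto the Cantor set.
\end{enumerate}
\end{theorem}

The set $BZ_t$ is known to be large. Mueller, Mytnik and Perkins \cite{MMP} showed that its Hausdorff dimension is at most $d_0=2-2\lambda_0\in(0,1)$, with equality on an event of positive probability. Here $-\lambda_0$ is the lead eigenvalue of a killed Ornstein-Uhlenbeck operator, and numerically $d_0\approx0.224$. Hughes and Perkins \cite{HP}, using the boundary local time of Hughes \cite{Hug}, proved that
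\begin{equation}\label{dimBZ}
\dim BZ_t=d_0\qquad\hbox{a.s.\ on }\{X_t\neq0\}.
\end{equation}
Theorem \ref{main} says that each of these uncountably many zeros is a limit of vacant intervals. Our method also localizes \eqref{dimBZ} at every one of them.

\begin{corollary}\label{local}
Fix $t>0$. Then $\PP_\mu$-a.s., $\dim(\partial S_t\cap U)=d_0$ for every open set $U$ that meets $BZ_t$.
\end{corollary}

It is essential in Theorem \ref{main} that $t$ is fixed.

\begin{theorem}\label{except}
$\PP_\mu$-a.s., there are infinitely many times $t>0$ at which $X_t$ has an isolated zero.
\end{theorem}

These times form a set of zero Lebesgue measure by Theorem \ref{main}.

\medskip
\noindent{\bf Open problem.} {\it Find the Hausdorff dimension of the set of times at which $BZ_t\neq\partial S_t$.}

\medskip
We now describe the related literature. One motivation for the study of $BZ_t$ in \cite{MMP} is pathwise uniqueness for the equation above, since two solutions are expected to separate only at points of $BZ_t$. The same two notions of interface arise for the total occupation density of super-Brownian motion in dimensions $2$ and $3$. Mytnik and Perkins \cite{MP} computed the dimension of the boundary of its zero set, and Hong, Mytnik and Perkins \cite{HMP} proved that the topological boundary of the range has the same dimension, also locally. The topology of the support at a fixed time is the object of an old question of Dawson. The support is totally disconnected in dimensions $d\geq4$ \cite[Section III.6]{Per}, and for $d=3$ the component of $X_t$-almost every point is a singleton \cite{Tri}. Total disconnectedness for $d=2,3$ is still open, see Perkins and S\'enizergues \cite{PS}. Theorem \ref{main} gives the complete topological picture for $d=1$, and says nothing about $d=2,3$.

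\smallskip
Here is the idea of the proof. We do not know the exponent governing the probability that a small interval contains an interior zero, and we do not try to compute it. Suppose that $X_t(0)>0$ and let $T$ be the first zero to the right of $0$. We show that \emph{every} pattern which has positive probability of being seen around such a first zero is seen around $T$ at infinitely many dyadic scales (Proposition \ref{patterns}). Let $L$ be the distance from $T$ to $\partial S_t\cap(T,\infty)$. If $L>0$ had positive probability, one of these patterns would force $L$ to be of order $2^{-k}$, and this would happen for infinitely many $k$. Hence $L=0$, and Theorem \ref{main} follows by elementary topology.

To produce a pattern at scale $2^{-k}$, we split $X_t$ according to the ancestors at time $t-4^{-k}$ and resample the families that come close to $T$. The cost is bounded provided that there are boundedly many such families and that none of them is too long. Since $T$ is a random point whose local environment we do not know, we prove this for half of the scales simultaneously at \emph{all} zeros (Proposition \ref{regular}). The main tool is an exponential supermartingale built from a test function that changes sign. The resampling is in the spirit of the finite-energy arguments of percolation theory \cite{BK}. Finding many good scales at every point by a union bound is a familiar device in the study of Liouville quantum gravity metrics, see for instance \cite{GM}.

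\smallskip
Section \ref{sec:prel} collects the facts about super-Brownian motion that we use. The uniform estimate at the zeros is proved in Section \ref{sec:reg}, and the resampling argument is in Section \ref{sec:pat}. Theorem \ref{main} and Corollary \ref{local} are deduced in Section \ref{sec:proof}. Section \ref{sec:exc}, which relies only on Section \ref{sec:prel}, contains the proof of Theorem \ref{except}.

\section{Preliminaries}\label{sec:prel}

\subsection{Super-Brownian motion and its clusters}

Let $\cc$ be the set of all nonnegative, continuous, compactly supported functions on $\R$ that are not identically zero, with the $\sigma$-field generated by evaluations. For $z\in\R$, $r>0$ and $f\in\cc$, set
$$\Theta_{z,r}f(y)=r\,f\Big(\frac{y-z}{r}\Big).$$
We use the following classical results. General references are \cite{LG,Per}.

\begin{description}
\item[(F1)] {\it Density} \cite{KS,Rei}. The density $X_t(y)$ is jointly continuous on $(0,\infty)\times\R$, and has compact support for each $t>0$. If $\mu$ has a density in $\cc$, joint continuity extends to $t=0$. The total mass is continuous and is absorbed at $0$ in finite time.

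\item[(F2)] {\it Clusters.} Under $\PP_\mu$, $(X_t)_{t>0}$ is the sum of the atoms of a Poisson measure with intensity $\int\mu(\dd z)\,\N_z$, where $\N_z$ is the canonical measure. We have $\N_z(X_t\neq0)=2/t$, and $(X_t)_{t>0}$ is Markov under $\N_z$ with the transition kernels of super-Brownian motion. The law of $(X_{r^2t})_{t>0}$ under $\N_z(\cdot\mid X_{r^2}\neq0)$ is the law of $(\Theta_{z,r}X_t)_{t>0}$ under $\N_0(\cdot\mid X_1\neq0)$.

\item[(F3)] {\it Absolute continuity} (\cite{EP}, see also \cite[Theorem III.2.2]{Per}). For all nonzero finite measures $\mu,\mu'$ and all $s,s'>0$, the law of $(X_{s+u})_{u\geq0}$ under $\PP_\mu$ is equivalent to the law of $(X_{s'+u})_{u\geq0}$ under $\PP_{\mu'}$.

\item[(F4)] {\it Speed of propagation} \cite[Theorem 3.3]{DIP}. There is a constant $C$ such that, for $a\geq3\sqrt h>0$,
$$\N_0\big(\supp X_u\not\subset[-a,a]\hbox{ for some }u\leq h\big)\leq C\,a^{-2}\exp(-a^2/4h).$$
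\end{description}

From now on $g$ is a random element of $\cc$, defined under a probability measure $\P$, with the law of $X_1$ under $\N_0(\cdot\mid X_1\neq0)$.

\subsection{The tree of ancestors}\label{sec:tree}

Put $r_k=2^{-k}$. Only finitely many individuals alive at time $1-r_k^2$ have descendants at time $1$. They form generation $k$ of a tree, and we denote this generation by $\cT_k$. For $v\in\cT_k$, let $Y_v$ be the position of $v$ and let $g_v\in\cc$ be the density of its descendants at time $1$. The root has position $0$ and density $g$. Let $\cG_k$ be the $\sigma$-field generated by the tree and the positions up to generation $k$. Then:
\begin{description}
\item[(T1)] Each $g_v$ is the sum of the functions $g_w$ over the children $w$ of $v$.
\item[(T2)] Given $\cG_k$, the subtrees of descendants of the vertices $v\in\cT_k$, with their positions and densities, are independent. Each is distributed as the whole tree, with positions transformed by $y\mapsto Y_v+r_ky$ and densities transformed by $\Theta_{Y_v,r_k}$.
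\item[(T3)] The number $N$ of children of the root satisfies $\P(N=j)=\frac14(\frac34)^{j-1}$ for $j\geq1$, so that $\E[N]=4$. Given $N$, the position of each child is a centered Gaussian variable with variance $3/4$.
\end{description}
The positions of siblings are not independent, and we will only use their marginals. For these facts see \cite[Section 3]{DP} or \cite[Section 3]{PS}. In the Brownian snake construction \cite{LG}, the elements of $\cT_k$ are the excursions of the lifetime process above level $1-r_k^2$ that reach level $1$.

If $\chi$ is bounded and measurable, (T1) and (T2) give
$$\E\Big[\mathrm{Var}\Big(\int g\chi\;\Big|\;\cG_k\Big)\Big]\leq 4^k\,r_k^4\,\|\chi\|_\infty^2\,\E\Big[\Big(\int g\Big)^2\Big],$$
which tends to $0$ because the mass $\int g$ is exponentially distributed. Hence $g$ is measurable with respect to the completion $\cG_\infty$ of $\bigvee_k\cG_k$.

\subsection{Possible sets}

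We call a measurable set $A\subset\cc$ \emph{possible} if $\P(g\in A)>0$.

\begin{lemma}\label{possible}
Let $A\subset\cc$ be measurable.
\begin{enumerate}
\item[\rm(i)] For any $\mu\neq0$ and $t>0$, $A$ is possible if and only if $\PP_\mu(X_t\in A)>0$.
\item[\rm(ii)] If $A$ is possible, so is $\Theta_{z,r}A$ for all $z\in\R$ and $r>0$.
\item[\rm(iii)] If $A_1,\ldots,A_j$ are possible and $A\supset A_1+\cdots+A_j$, then $A$ is possible.
\item[\rm(iv)] If $A$ is possible, then $\inf_{|z|\leq M}\P(\Theta_{z,1}g\in A)>0$ for every $M>0$.
\item[\rm(v)] For every $\ve>0$ there is $a>0$ such that $\{f:f>0\hbox{ on }[-a,a],\ \supp f\subset(-\ve,\ve)\}$ is possible.
\end{enumerate}
\end{lemma}

\begin{proof}
On the event that exactly one cluster is alive at time $r^2$, (F2) yields
\begin{equation}\label{onecluster}
\PP_{\delta_z}(X_{r^2}\in\Theta_{z,r}A)\geq 2r^{-2}e^{-2/r^2}\,\P(g\in A).
\end{equation}
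Taking $z=0$, $r=1$ and using (F3) gives one implication in (i). Conversely, if $\PP_\mu(X_t\in A)>0$, then $\PP_\nu(X_{1/2}\in A)>0$ for every $\nu\neq0$ by (F3). The Markov property under $\N_0$ at time $1/2$ then shows that $A$ is possible. Assertion (ii) follows from \eqref{onecluster} and (i).

For (iii), the root has exactly $j$ children with positive probability. Given their positions, their densities are independent, and the $i$-th one belongs to $A_i$ with positive probability by (ii). For (iv), we restrict to the event that the root has one child. If $p$ is the centered Gaussian density with variance $3/4$, we get
$$\P(\Theta_{z,1}g\in A)\geq\frac14\int p(y-z)\,\P(\Theta_{y,1/2}\,g\in A)\,\dd y.$$
The right-hand side is continuous in $z$, and positive by (ii).

Finally, since $g\in\cc$, there are rational numbers $q$, $a'>0$ and $M>0$ such that, with positive probability, $g>0$ on $[q-a',q+a']$ and $\supp g\subset(q-M,q+M)$. Assertion (v) now follows from (ii).
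\end{proof}

By Lemma \ref{possible}\,(i), it suffices to prove Theorem \ref{main} and Corollary \ref{local} with $X_t$ replaced by $g$.

\section{Regular scales at the zeros}\label{sec:reg}

\begin{definition}
Let $K\geq1$ and $y\in\R$. The integer $k\geq0$ is a \emph{$K$-regular scale at $y$} if there are at most $K$ vertices $v\in\cT_k$ such that $\supp g_v$ meets $[y-2r_k,y+2r_k]$, and each of them satisfies
$$\{Y_v\}\cup\supp g_v\subset[y-Kr_k,y+Kr_k].$$
\end{definition}

\begin{proposition}\label{regular}
There is a constant $K$ with the following property. Almost surely, for all sufficiently large $n$ and every $y\in[-n,n]$ such that $g(y)=0$, at least half of the integers $k\in\{0,\ldots,n-1\}$ are $K$-regular scales at $y$.
\end{proposition}

We prove this after two lemmas. Both involve the weighted number of ancestors near a point $x\in\R$,
$$Z_k(x)=\sum_{v\in\cT_k}\psi\Big(\frac{Y_v-x}{r_k}\Big),\qquad\hbox{where }\psi(z)=(1+|z|)^{-3}.$$

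\subsection{The number of ancestors near a zero}

\begin{lemma}\label{count}
There is $\theta\in(0,1]$ such that, for all $x\in\R$ and $n\geq1$,
$$\E\Big[\mathbf 1_{\{g\text{ has a zero in }[x,x+r_n]\}}\exp\Big(\frac\theta8\sum_{k=0}^{n-1}Z_k(x)\Big)\Big]\leq e.$$
\end{lemma}

\begin{proof}
Fix $x$ and put $z_v=(Y_v-x)/r_k$ for $v\in\cT_k$. Let $G$ be a standard Gaussian variable. By (T2) and (T3), given $\cG_k$ and the number of children of $v$, the variable $z_w$ attached to each child $w$ has the law of $2z_v+\sqrt3\,G$. The mean offspring operator is therefore
$$Qf(z)=4\,\E\big[f(2z+\sqrt3\,G)\big].$$

\smallskip\noindent{\it The test function.}
For $\varphi(z)=e^{-z^2/2}$, a Gaussian integral gives $Q\varphi=2\varphi$. Since $\psi(2z+u)\leq(1+|u|)^3\psi(z)$, the ratio $Q\psi/\psi$ is bounded, and it tends to $4/8=1/2$ at infinity by dominated convergence. So we can choose $\beta>0$ such that $Q\psi\leq\frac34\psi+\beta\varphi$. The function $F=\beta\varphi-\psi$ then satisfies
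\begin{equation}\label{drift}
QF-F=\beta\varphi+\psi-Q\psi\geq\tfrac14\,\psi.
\end{equation}
Moreover $F\geq-1$, $F\leq0$ outside a compact set, and $|F|\leq C_1\psi$ for a constant $C_1$.

\smallskip\noindent{\it The supermartingale.}
Let $v\in\cT_k$ have $N_v$ children, and let $\Sigma_v$ be the sum of $F(z_w)$ over these children. Then $|\Sigma_v|\leq C_1\sum_w\psi(z_w)\leq C_1N_v$. Fix $\theta_0\in(0,1]$ with $e^{C_1\theta_0}<4/3$. For $\theta\leq\theta_0$,
$$\E\big[\Sigma_v^2\,e^{\theta|\Sigma_v|}\mid\cG_k\big]\leq C_1^2\,\E\big[N^2e^{C_1\theta_0N}\big]\,\tfrac14\,Q\psi(z_v)\leq C_2\,\psi(z_v),$$
where $C_2$ is a constant. We use $e^{-u}\leq1-u+u^2e^{|u|}$ and \eqref{drift}. If also $\theta\leq1/(8C_2)$, we obtain
$$\E\big[e^{-\theta\Sigma_v}\mid\cG_k\big]\leq1-\theta\,QF(z_v)+C_2\theta^2\psi(z_v)\leq\exp\Big(-\theta F(z_v)-\frac\theta8\,\psi(z_v)\Big).$$
By the conditional independence in (T2), it follows that
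$$M_n=\exp\Big(-\theta\sum_{v\in\cT_n}F(z_v)+\frac\theta8\sum_{k=0}^{n-1}Z_k(x)\Big)$$
is a supermartingale for $(\cG_n)$, with $M_0\leq e$.

\smallskip\noindent{\it The terminal condition.}
Set $\pi(z)=\P(\Theta_{z,1}g>0\hbox{ on }[0,1])$. By Lemma \ref{possible}\,(ii), (iv) and (v), $\pi$ is bounded away from $0$ on compact sets. Since $F\leq0$ outside a compact set, we can decrease $\theta$ so that $\theta F\leq\pi$ on $\R$. None of our conditions on $\theta$ depends on $x$ or $n$. If $g$ has a zero in $[x,x+r_n]$, then no function $g_v$ with $v\in\cT_n$ is positive on the whole of this interval. Hence
$$\P\big(g\hbox{ has a zero in }[x,x+r_n]\mid\cG_n\big)\leq\prod_{v\in\cT_n}(1-\pi(z_v))\leq\exp\Big(-\theta\sum_{v\in\cT_n}F(z_v)\Big).$$
The expectation in the lemma is thus at most $\E[M_n]\leq e$.
\end{proof}

\subsection{Long jumps}

The extent of the family of a vertex depends on all later generations. We control it through the displacements from one generation to the next, which are adapted to $(\cG_k)$.

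Let $b\geq1$ and $x\in\R$, and let $m\geq0$ and $\ell\geq1$ be integers. A pair $(v,w)$, where $v\in\cT_m$ and $w$ is a child of $v$, is an \emph{$\ell$-jump of generation $m$} if
\begin{equation}\label{jump}
|Y_w-Y_v|\geq b\,2^{\ell/2}\,r_m\qquad\hbox{and}\qquad\min(|Y_v-x|,|Y_w-x|)\leq7b\,2^{\ell}\,r_m.
\end{equation}
Let $\xi_m(x)$ be the largest $\ell$ for which such a pair exists, with $\xi_m(x)=0$ if there is none. This variable is finite and $\cG_{m+1}$-measurable.

\begin{lemma}\label{jumps}
For every $\eta>0$, we can choose $b\geq1$ so that, for all $x\in\R$ and $n\geq1$,
$$\E\Big[\exp\Big(\sum_{m=0}^{n-1}\big(16\,\xi_m(x)-\eta\,Z_m(x)\big)\Big)\Big]\leq1.$$
\end{lemma}

\begin{proof}
Let $(v,w)$ be an $\ell$-jump of generation $m$. Put $z=(Y_v-x)/r_m$ and $D=(Y_w-Y_v)/r_m$. Then $D^2\geq b\,2^\ell\geq1$, so that
$$1+|z|\leq1+7b\,2^\ell+|D|\leq9D^2,$$
and hence $1\leq9^3D^6\psi(z)$. Let $\Delta$ be a centered Gaussian variable with variance $3/4$. Summing over all pairs $(v,w)$, we get
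$$\P(\xi_m(x)=\ell\mid\cG_m)\leq4\cdot9^3\;\E\big[\Delta^6\,\mathbf 1_{\{|\Delta|\geq b2^{\ell/2}\}}\big]\,Z_m(x).$$
The series $\sum_{\ell\geq1}e^{16\ell}\,\E[\Delta^6\mathbf 1_{\{|\Delta|\geq b2^{\ell/2}\}}]$ converges, and its sum tends to $0$ as $b\to\infty$. For $b$ large we thus have
$$\E\big[e^{16\xi_m(x)}\mid\cG_m\big]\leq1+\eta Z_m(x)\leq e^{\eta Z_m(x)}.$$
The lemma follows by conditioning successively.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}

Let $\theta$ be as in Lemma \ref{count} and set $C_0=16/\theta$. Fix $b$ according to Lemma \ref{jumps} with $\eta=2/C_0$. Let $\Lambda_n=r_{2n}\Z\cap[-n,n]$, which has $2n4^n+1$ elements. Almost surely, for all large $n$, the following hold.
\begin{enumerate}
\item[(a)] If $x\in\Lambda_n$ and $g$ has a zero in $[x,x+r_{2n}]$, then $\sum_{m<2n}Z_m(x)\leq C_0n$.
\item[(b)] For every $x\in\Lambda_n$, $16\sum_{m<2n}\xi_m(x)\leq\eta\sum_{m<2n}Z_m(x)+2n$.
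\item[(c)] For every $w\in\cT_{2n}$, $\supp g_w\subset[Y_w-r_n,Y_w+r_n]$.
\end{enumerate}
Indeed, by the two lemmas and Markov's inequality, (a) or (b) fails with probability at most $(2n4^n+1)(e+1)e^{-2n}$. This is summable since $e^2>4$. Property (c) fails with probability at most $16^n\,\P(\supp g\not\subset[-2^n,2^n])$, which is summable by (F4). The Borel-Cantelli lemma applies.

Assume (a), (b) and (c). Let $y\in[-n,n]$ be a zero of $g$, and choose $x\in\Lambda_n$ with $y\in[x,x+r_{2n}]$. Then
$$\sum_{m<2n}Z_m(x)\leq C_0n,\qquad\sum_{m<2n}\xi_m(x)\leq\frac n4.$$
At most $n/4$ integers $k<n$ satisfy $Z_k(x)>4C_0$. For a given $m$, at most $\xi_m(x)$ integers $k\leq m$ satisfy $\xi_m(x)>m-k$. Consequently at least half of the integers $k\in\{0,\ldots,n-1\}$ are such that
\begin{equation}\label{goodk}
Z_k(x)\leq4C_0\qquad\hbox{and}\qquad\xi_m(x)\leq m-k\quad\hbox{for all }m\in\{k,\ldots,2n-1\}.
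\end{equation}
We check that every such $k$ is a regular scale at $y$.

For $k\leq m<2n$, there is no $(m-k+1)$-jump of generation $m$. By \eqref{jump}, every edge of the tree between generations $m$ and $m+1$ that has an endpoint located within distance $14b\,r_k$ of $x$ therefore has displacement less than $\sqrt2\,b\,2^{-(m-k)/2}r_k$. The sum of these bounds over $m\geq k$ is less than $5b\,r_k$.

Let $v\in\cT_k$ be such that $\supp g_v$ meets $[y-2r_k,y+2r_k]$. By (T1) and (c), $v$ has a descendant $w\in\cT_{2n}$ with $|Y_w-x|\leq4r_k$. Let $w'\in\cT_{2n}$ be any descendant of $v$. Follow the ancestral line from $w$ back to $v$, and then go forward to $w'$. This walk uses two edges between each pair of consecutive generations. By induction along the walk, all its vertices are located within distance $4r_k+10b\,r_k\leq14b\,r_k$ of $x$. Applying (c) to the vertices $w'$, we obtain
$$\{Y_v\}\cup\supp g_v\subset[y-16b\,r_k,\,y+16b\,r_k].$$
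Each such $v$ also contributes at least $(15b)^{-3}$ to $Z_k(x)$, so there are at most $4C_0(15b)^3$ of them by \eqref{goodk}. The proposition holds with $K=4C_0(15b)^3$, which is larger than $16b$.\qed

\section{Patterns at the end of a positivity interval}\label{sec:pat}

On the event $\Omega_0=\{g(0)>0\}$, which has positive probability, we set
$$T=\inf\{y>0:g(y)=0\}\in(0,\infty).$$
For $k\geq0$, let $x_k$ be the element of $r_k\Z_+$ such that $x_k<T\leq x_k+r_k$. We look at $g$ on this dyadic interval and define $f_k\in C([0,1])$ by
$$f_k(y)=r_k^{-1}\,g(x_k+r_ky),\qquad y\in[0,1].$$
The function $f_k$ is positive at $0$ and vanishes somewhere in $(0,1]$. The next statement says that, subject to these two constraints, the sequence $(f_k)$ keeps visiting every set of positive probability.

\begin{proposition}\label{patterns}
Let $A$ be a Borel subset of $C([0,1])$ such that $\P(g|_{[0,1]}\in A)>0$. Assume that every $f\in A$ is positive at $0$ and vanishes somewhere in $(0,1]$. Then, a.s.\ on $\Omega_0$, we have $f_k\in A$ for infinitely many $k$.
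\end{proposition}

\begin{proof}
Let $K$ be the constant of Proposition \ref{regular} and $K'=K+1$. Define
$$E_k=\Omega_0\cap\{f_k\in A\},\qquad\Gamma_k=\Omega_0\cap\{k\hbox{ is a $K$-regular scale at }T\}.$$

\medskip\noindent{\bf First step.} We introduce the sets
$$A'=\{f\in\cc:f|_{[0,1]}\in A,\ f>0\hbox{ on }[-K',0]\},\qquad B=\{f\in\cc:\supp f\subset(-1,0)\},$$
and check that they are possible. For $B$, this follows from Lemma \ref{possible}\,(ii) and (v). For $A'$, by continuity there is $\ve\in(0,1)$ such that
$$A_0=\{f\in\cc:f|_{[0,1]}\in A,\ f>0\hbox{ on }[-\ve,0]\}$$
is possible. Let $a$ be given by Lemma \ref{possible}\,(v) for this $\ve$. Choose points $y_1,\ldots,y_j$ of $[-K',-\ve]$ such that the intervals $[y_i-a,y_i+a]$ cover $[-K',-\ve]$. Let $A_i$ be the possible set of functions that are positive on $[y_i-a,y_i+a]$ and supported in $(y_i-\ve,y_i+\ve)$. These functions vanish on $[0,\infty)$. Hence $A'\supset A_0+A_1+\cdots+A_j$, and $A'$ is possible by Lemma \ref{possible}\,(iii).

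By Lemma \ref{possible}\,(iv), there is thus $p\in(0,1)$ such that
\begin{equation}\label{lowerp}
\P(\Theta_{z,1}g\in A')\geq p\quad\hbox{and}\quad\P(\Theta_{z,1}g\in B)\geq p\qquad\hbox{whenever }|z|\leq K'.
\end{equation}

\medskip\noindent{\bf Second step.} We prove that, for every $k\geq0$ and every event $\Xi\in\cG_k$,
\begin{equation}\label{resample}
\P(\Xi\cap E_k)\geq p^K\,\P(\Xi\cap\Gamma_k).
\end{equation}
Write $r=r_k$ and fix $x\in r\Z_+$. Let $J=[x-r,x+r]$ and
$$H=\{v\in\cT_k:\supp g_v\cap J\neq\varnothing\}.$$
Let $\cH_x$ be the $\sigma$-field generated by $\cG_k$, the set $H$ and the functions $g_v$ for $v\in\cT_k\setminus H$. By (T2), given $\cH_x$ the functions $g_v$, $v\in H$, are independent, and $g_v$ has the law of $\Theta_{Y_v,r}\,g$ conditioned on its support meeting $J$.

Let $O_x\in\cH_x$ be the event on which the following three properties hold:
$$1\leq\#H\leq K,\qquad|Y_v-x|\leq K'r\ \hbox{ for all }v\in H,\qquad\sum_{v\in\cT_k\setminus H}g_v>0\ \hbox{ on }[0,x-K'r).$$
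The last condition is void if $x\leq K'r$. We claim that
\begin{equation}\label{incl1}
\Gamma_k\cap\{x_k=x\}\subset O_x.
\end{equation}
On the left-hand event, $T\in J\cap\supp g$, so $H$ is not empty. Also $J\subset[T-2r,T+2r]$. Regularity then gives $\#H\leq K$ and $\{Y_v\}\cup\supp g_v\subset[x-K'r,x+K'r]$ for all $v\in H$. In particular the sum over $\cT_k\setminus H$ coincides with $g$ on $[0,x-K'r)$, where $g$ is positive. This proves \eqref{incl1}.

On $O_x$, let $v_0$ be the first element of $H$ in the lexicographical order. Let $O'_x$ be the subset of $O_x$ on which
$$g_{v_0}\in\Theta_{x,r}A'\qquad\hbox{and}\qquad g_v\in\Theta_{x,r}B\quad\hbox{for all }v\in H\setminus\{v_0\}.$$
The support of any function in $\Theta_{x,r}A'$ or in $\Theta_{x,r}B$ meets $J$. Conditioning on meeting $J$ can therefore only increase the probability of these two sets, and \eqref{lowerp} gives
\begin{equation}\label{cond}
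\P(O'_x\mid\cH_x)\geq p^K\,\mathbf 1_{O_x}.
\end{equation}

Suppose that $O'_x$ holds. Then $g$ is positive on $[0,x]$, because the sum over $\cT_k\setminus H$ is positive on $[0,x-K'r)$ and $g_{v_0}$ is positive on $[x-K'r,x]$. On $[x,x+r]$, every $g_v$ with $v\in\cT_k\setminus\{v_0\}$ vanishes. So $g=g_{v_0}$ on this interval, and $g$ has a zero in $(x,x+r]$. We have shown that
\begin{equation}\label{incl2}
O'_x\subset E_k\cap\{x_k=x\}.
\end{equation}
In particular the events $O'_x$, $x\in r\Z_+$, are disjoint. Using \eqref{incl2}, \eqref{cond} and \eqref{incl1} in turn,
$$\P(\Xi\cap E_k)\geq\sum_{x\in r\Z_+}\P(\Xi\cap O'_x)\geq p^K\sum_{x\in r\Z_+}\P(\Xi\cap O_x)\geq p^K\,\P(\Xi\cap\Gamma_k),$$
which is \eqref{resample}.

\medskip\noindent{\bf Third step.} Let $E=\limsup_kE_k$, and let $\Xi\in\cG_m$ for some $m$. Since $T$ is a zero of $g$, Proposition \ref{regular} and Fatou's lemma give
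$$\liminf_{n\to\infty}\frac1n\sum_{k=m}^{n-1}\P(\Xi\cap\Gamma_k)\geq\frac12\,\P(\Xi\cap\Omega_0).$$
Together with \eqref{resample}, this yields
$$\P(\Xi\cap E)\geq\limsup_{k\to\infty}\P(\Xi\cap E_k)\geq\tfrac12\,p^K\,\P(\Xi\cap\Omega_0).$$
By the monotone class theorem, the inequality between the two extreme terms extends to all $\Xi\in\cG_\infty$. Since $g$ is $\cG_\infty$-measurable, we may take $\Xi=\Omega_0\setminus E$, and we get $\P(\Omega_0\setminus E)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $S=\supp g$. We call the connected components of $\{g>0\}$ \emph{positivity intervals}, and those of $\R\setminus S$ \emph{gaps}.

\begin{lemma}\label{accum}
Almost surely, the right endpoint of every positivity interval is the limit of a strictly decreasing sequence of points of $\partial S$, and its left endpoint is the limit of a strictly increasing sequence of points of $\partial S$.
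\end{lemma}

\begin{proof}
Let $f$ be nonnegative and continuous on $\R$ or on $[0,1]$, with $f(0)>0$. Let $T(f)$ be its first positive zero and let $T^+(f)$ be the infimum of the points of $\partial\supp f$ that are strictly larger than $T(f)$, with $\inf\varnothing=\infty$. Every positivity interval contains a rational point, null sets are preserved by translations (Lemma \ref{possible}\,(ii)), and the law of $g$ is invariant under reflection. So it is enough to show that $T^+(g)=T(g)$ a.s.\ on $\Omega_0$.

Suppose not. Since $g$ has compact support, a change of scale shows that
$$A_1=\{f\in\cc:f(0)>0,\ T^+(f)>T(f),\ \supp f\subset(-\tfrac12,\tfrac12)\}$$
is possible. The set $A_2=\{f\in\cc:\supp f\subset(\frac12,1)\}$ is also possible, and every $f\in A_1+A_2$ satisfies $f(0)>0$ and $T(f)<T^+(f)<1$. By Lemma \ref{possible}\,(iii), there is $\delta>0$ such that
$$A=\{f\in C([0,1]):f\geq0,\ f(0)>0,\ T(f)+\delta\leq T^+(f)<1\}$$
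satisfies the assumptions of Proposition \ref{patterns}. If $f_k\in A$, then $T(g)=x_k+r_kT(f_k)$ and $T^+(g)=x_k+r_kT^+(f_k)$, so that
$$\delta\,r_k\leq T^+(g)-T(g)\leq r_k.$$
This can hold for only finitely many $k$, which contradicts Proposition \ref{patterns}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue on the event of Lemma \ref{accum}.

(i) Suppose that $g(y)=0$ and $(y-\ve,y+\ve)\subset S$. Since $\{g>0\}$ is dense in $S$, some positivity interval meets $(y-\ve,y)$. Its right endpoint belongs to $(y-\ve,y]$, hence to the interior of $S$. This contradicts Lemma \ref{accum}.

(ii) The set $\partial S$ is compact, nonempty and nowhere dense. By (i), the components of its complement are exactly the positivity intervals and the gaps. No two of these components share an endpoint. If one of them is a positivity interval, this follows from Lemma \ref{accum}. If both are gaps, a common endpoint would be an isolated point of $S$, whereas $S$ is the closure of an open set. Hence $\partial S$ has no isolated point, and it is a Cantor set.

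Every neighborhood of a point $y\in\partial S$ contains a whole positivity interval and a whole gap. To see this, note that such a neighborhood contains an interval $[y_1,y_3]$, where $y_1<y_2<y_3$ are points of $\partial S$. The open interval $(y_1,y_3)$ contains $y_2$, so it meets both $\{g>0\}$ and $\R\setminus S$, and any component of $\R\setminus\partial S$ that meets it is contained in it.

It follows that the bounded components of $\R\setminus\partial S$ form a countable dense linear order without endpoints, in which both the positivity intervals and the gaps are dense. The same is true of the bounded complementary intervals of the middle-thirds Cantor set, classified according to whether or not they are contained in $\mathbf G$. The back-and-forth construction gives an order isomorphism between the two families that respects the two classes. Map each interval affinely and increasingly onto its image, and use translations on the two unbounded components. This defines an increasing bijection between two dense subsets of $\R$, which extends to the required homeomorphism.
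\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
By \eqref{dimBZ}, Lemma \ref{possible}\,(i) and Theorem \ref{main}\,(i), we have $\dim\partial S=d_0$ a.s. This gives the upper bound. It also shows that
$$\{f\in\cc:\supp f\subset(\tfrac12,1),\ \dim\partial\supp f=d_0\}$$
is possible. Adding a function that is positive at $0$ and supported in $(-\frac12,\frac12)$, we see that Proposition \ref{patterns} applies to the set of all nonnegative $f\in C([0,1])$ such that $f(0)>0=f(1)$ and $\dim\partial\supp f=d_0$. Hence, a.s.\ on $\Omega_0$, the intersection of $\partial S$ with any neighborhood of $T$ has dimension $d_0$. By translation, the same holds at the right endpoint of every positivity interval. We saw in the preceding proof that every open set meeting $\partial S$ contains the closure of such an interval.
\end{proof}

\section{Exceptional times}\label{sec:exc}

We return to the process $X$ under $\PP_\mu$. Let $I$ be a compact interval. We say that $t>0$ is an \emph{entrance time} for $I$ if $X_t$ has a zero in $I$ and, for some $\delta\in(0,t)$, $X_u>0$ on $I$ for all $u\in(t-\delta,t)$. Every entrance time is of the form $\inf\{u\geq q:\min_IX_u=0\}$ for a rational $q>0$, so there are only countably many.

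\begin{lemma}\label{simul}
If $I_1$ and $I_2$ are disjoint compact intervals, then $\PP_\mu$-a.s.\ they have no common entrance time.
\end{lemma}

\begin{proof}
By (F3), whether $\PP_\mu(t\hbox{ is an entrance time for }I)$ is positive depends neither on $t>0$ nor on $\mu\neq0$. By countability and Fubini's theorem, this probability is always $0$. It follows that, for two independent super-Brownian motions, a.s.\ no entrance time of the first one for $I_1$ is an entrance time of the second one for $I_2$.

We may assume that $I_1\subset(-\infty,c-a)$ and $I_2\subset(c+a,\infty)$ for some $c\in\R$ and $a>0$. Let $s\geq0$ and $0<h\leq a^2/9$. By the branching property we can write $X_{s+u}=X^1_u+X^2_u$, where, given $X_s$, the processes $X^1$ and $X^2$ are independent super-Brownian motions started from the restrictions of $X_s$ to $(-\infty,c]$ and to $(c,\infty)$. Suppose that, up to time $h$, $X^1$ stays supported in $(-\infty,c+a]$ and $X^2$ stays supported in $[c-a,\infty)$. Then $X_{s+u}=X^i_u$ on $I_i$ for $0<u\leq h$ and $i=1,2$. By the first paragraph, a.s.\ on this event there is no common entrance time in $(s,s+h]$. The expected mass of $X_s$ is $\mu(\R)$, so (F2) and (F4) give
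$$\PP_\mu\big(\hbox{there is a common entrance time in }(s,s+h]\big)\leq C\,\mu(\R)\,a^{-2}\exp(-a^2/4h).$$
We cover a bounded time interval by $O(1/h)$ such intervals and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{except}]
We first choose a convenient initial value. Let $X'$ and $X''$ be independent super-Brownian motions whose initial densities belong to $\cc$. We take the first density positive at $\pm1$ and zero on $[-\frac12,\frac12]$, and the second one positive on $[-1,1]$. By (F1), (F2) and (F4), if $h>0$ is small, the event
$$\{X'_u(-1)>0\hbox{ and }X'_u(1)>0\hbox{ for all }u\leq h\}\cap\{X'_h(0)=0\}\cap\{X''_h=0\}$$
has positive probability. On this event, let $\sigma$ be the first time at which $X=X'+X''$ has a zero in $[-1,1]$. Then $0<\sigma\leq h$ and $X_\sigma(\pm1)>0$. Moreover $\sigma$ is an entrance time for every compact subinterval of $[-1,1]$ that contains a zero of $X_\sigma$. By Lemma \ref{simul}, applied to all pairs of disjoint intervals with rational endpoints, $X_\sigma$ has exactly one zero in $[-1,1]$. This zero is isolated.

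Let $\mathcal I$ be the event that $X_t$ has an isolated zero for some $t>0$. By the preceding paragraph and (F3), $\PP_\nu(\mathcal I)>0$ for every $\nu\neq0$. The Markov property under $\N_0$ then gives
$$\kappa:=\N_0\big(X_t\hbox{ has an isolated zero for some }t>1\;\big|\;X_1\neq0\big)>0.$$
If $\nu$ has mass $m>0$, then with $\PP_\nu$-probability $2e^{-2}$ exactly one cluster is alive at time $m$. By the scaling property in (F2), we obtain the uniform bound
\begin{equation}\label{unif}
\PP_\nu(\mathcal I)\geq2e^{-2}\kappa\qquad\hbox{for every }\nu\neq0.
\end{equation}

Let $\tau_j$ be the first time at which the total mass of $X$ is at most $1/j$. These stopping times are strictly smaller than the extinction time and increase to it. Hence the $\sigma$-fields $\mathcal F_{\tau_j}$ of the natural filtration together generate the whole process. Let $\mathcal I_i$ be the event that $X_t$ has an isolated zero for some $t>\tau_i$. By the strong Markov property and \eqref{unif}, $\PP_\mu(\mathcal I_i\mid\mathcal F_{\tau_j})\geq2e^{-2}\kappa$ for all $j\geq i$. L\'evy's zero-one law now gives $\PP_\mu(\mathcal I_i)=1$ for every $i$. So the times at which an isolated zero exists accumulate at the extinction time.
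\end{proof}

\end{document}
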